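\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\title[Uniform asymptotics of face numbers]{Uniform high-dimensional asymptotics\\ of the face numbers of random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A22, 60D05; Secondary 52B05, 41A60, 60F05}
\keywords{Random polytope, $f$-vector, beta distribution, high dimension, Poisson--Voronoi cell, local limit theorem}

\begin{document}
\begin{abstract}
We find an asymptotic equivalent, as $d\to\infty$, for the expected
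number of faces of each dimension of the convex hull of $n$ uniform
points on the unit sphere of $\R^d$. The relative error tends to zero
uniformly in the face dimension and in $n$, from $n=d+1$ to arbitrarily
large $n$. The result also covers Gaussian polytopes, and the faces of
positive dimension for all beta distributions, including the uniform
distribution in the ball. The proof replaces the oscillatory integral for
the internal angles by a convolution of log-concave densities.

As consequences, we locate the critical window in which $k$ given points
cease to span a face, and we compute the constant by which spherical and
Gaussian face numbers differ when $k$, $d$ and $n$ are proportional. We
also determine the whole expected $f$-vector of the typical
Poisson--Voronoi cell in high dimension. This vector is log-concave in
every dimension $D$, and its maximum lies at face dimension
$(\theta_*+o(1))D$, where $\theta_*\approx0.281$.
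\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent points of the unit ball of $\R^d$,
with density proportional to $(1-|x|^2)^\beta$, and let $P$ be their
convex hull. We take $n>d$ and $\beta\ge-1$, where $\beta=-1$ stands for
the uniform distribution on the sphere. It is convenient to use the
parameter
\[
 \alpha=d+2\beta\ge d-2.
\]
Thus $\alpha=d-2$ is the sphere and $\alpha=d$ is the ball. After
rescaling, $\alpha=\infty$ is the Gaussian distribution. The polytope $P$
is almost surely simplicial, and its expected number of faces with $k$
vertices is
\[
 \E f_{k-1}(P)=\binom nk p,\qquad
 p=\mathbb P\{X_1,\ldots,X_k\text{ span a face of }P\}.
\]

These numbers are well understood when $d$ is fixed and
$n\to\infty$~\cite{BMT,Reitzner,KTZ}. In high dimension the picture is
less complete. For Gaussian points, Vershik and Sporyshev~\cite{VS} and
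Donoho and Tanner~\cite{DT05,DT09} found the exponential growth rates
when $k$, $d$ and $n$ are proportional. For the sphere, Bonnet and
O'Reilly~\cite{BO} treated the facets, $k=d$, in several separate
regimes. They obtain an equivalent when $n-d=o(d^{2/3})$ or
$\log n\gg d$. In the linear, subexponential and exponential regimes
their formulas leave a factor $\mathrm e^{o(d)}$ undetermined.

We give an equivalent for all face dimensions and all sample sizes at
once. The difficulty with $k<d$ is that the known exact
formula~\cite{KTZ,Kab} is a sum of products of two integrals, one of
which has a complex integrand with heavy cancellation. We remove the
cancellation, estimate both integrals uniformly, and show that the sum is
governed by the ratio of the tangents of two saddle points.

Throughout, the parameters are \emph{admissible}, meaning that
\begin{equation}\label{eq:admissible}
 1\le k\le d<n,\qquad \alpha\ge d-2,\qquad \alpha k\ge2(d-k).
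\end{equation}
The last condition is automatic for $k\ge2$, and for Gaussian points. On
the sphere all $n$ points are vertices, so nothing is lost there. The
only face numbers that we do not treat are the vertex numbers for
$-1<\beta<d/2-1$.

\subsection{The two saddle points}
For $s>0$ put
\[
 \kappa_s=\Bigl(\int_{-\pi/2}^{\pi/2}\cos^st\dd t\Bigr)^{-1}
 =\frac{\Gamma(s/2+1)}{\sqrt\pi\,\Gamma((s+1)/2)},
\]
so that $\kappa_s\sim\sqrt{s/(2\pi)}$ as $s\to\infty$. Write
$\kappa=\kappa_\alpha$ and
\[
 F(x)=\kappa\int_{-\pi/2}^x\cos^\alpha t\dd t,\qquad Q(x)=1-F(x)=F(-x).
\]
For real $m\in[k,d]$, define $x\in(0,\pi/2)$ and $y\in[0,\pi/2)$ by
\begin{equation}\label{eq:saddles}
 (n-m)\frac{F'(x)}{F(x)}=\alpha m\tan x,\qquad
 (m-k)\frac{F'(y)}{Q(y)}=\alpha m\tan y.
\end{equation}
Each equation has exactly one solution (Section~\ref{sec:angles}). Set
\begin{equation}\label{eq:E}
 E_1=1+\Bigl(1+\frac{\alpha n}{n-m}\Bigr)\tan^2x,\qquad
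 E_2=1+\Bigl(1-\frac{\alpha k}{m-k}\Bigr)\tan^2y,
\end{equation}
with $E_2=1$ when $m=k$. Both numbers are positive. For integer $m$ put
\begin{equation}\label{eq:vhat}
 \widehat v_m=\binom{n-k}{m-k}F(x)^{n-m}Q(y)^{m-k}
 \Bigl(\frac{\cos x}{\cos y}\Bigr)^{\alpha m}
 \frac{\sec^2y}{\sqrt{E_1E_2}}.
\end{equation}
Finally, for $m>k$, let
\begin{equation}\label{eq:rho}
 \rho=\frac{\tan y}{\tan x},\qquad
 \frac1{\sigma^2}=\frac{n\sec^2x}{m(n-m)E_1}+\frac{k\sec^2y}{m(m-k)E_2},
 \qquad z=\sigma\log\rho.
\end{equation}

\textbf{What these quantities measure.} The exact formula has the form
$p=2(v_d+v_{d-2}+\cdots)$, and $\widehat v_m$ approximates $v_m$. The
ratio $v_{m-1}/v_m$ is close to $\rho$, and the terms are largest where
the two saddle points coincide. Near that place they follow a Gaussian
profile of width $\sigma$. So $z$ at $m=d$ is the position of the last
term relative to the peak, in standard units.

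\subsection{The expected face numbers}
Let $\varphi$ and $\Phi$ be the standard normal density and distribution
function. Evaluate $\rho,\sigma,z$ at $m=d$, and define
\begin{equation}\label{eq:phat}
 \widehat p=
 \begin{cases}
 2\widehat v_d,&k=d,\\[2pt]
 2\widehat v_d\,\dfrac{\sigma\Phi(z)}{\varphi(z)}\,
       \dfrac{\log(1/\rho)}{1-\rho^2},&k<d,\ \rho<1,\\[8pt]
 \Phi(z),&k<d,\ \rho\ge1.
 \end{cases}
\end{equation}

\begin{theorem}[Uniform face numbers]\label{thm:main}
For every $\varepsilon>0$ there is $M$ such that
\[
 \left|\frac{\E f_{k-1}(P)}{\binom nk\widehat p}-1\right|\le\varepsilon
\]
for all admissible $(n,d,k,\alpha)$ with $d\ge M$ and $n-k\ge M$.
Moreover, along any sequence of admissible parameters with $d\to\infty$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $n-k\to\infty$ and $z$ is bounded, then $p=\Phi(z)+o(1)$;
\item if $n-k$ is bounded, then
$p=2^{k+1-n}\sum_{j=0}^{d-k}\binom{n-k-1}j+o(1)$.
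\end{enumerate}
\end{theorem}

The main term in (ii) is bounded away from zero. The theorem therefore
gives an equivalent along every admissible sequence with $d\to\infty$,
with no condition on the growth of $n$. When $z\to-\infty$, the middle
line of \eqref{eq:phat} reduces to $2\widehat v_d/(1-\rho^2)$.

Since $M$ does not depend on $\alpha$, the theorem also holds for
Gaussian points. One puts $x=X/\sqrt\alpha$ and $y=Y/\sqrt\alpha$ and lets
$\alpha\to\infty$ in the formulas. Then $F$ becomes $\Phi$, the secants
become one, and the cosine factor in \eqref{eq:vhat} becomes
$\mathrm e^{m(Y^2-X^2)/2}$.

\subsection{Thresholds}
The probability $p$ passes from one to zero as $\rho$ decreases through
one. For a fixed number of vertices this happens at an exponential sample
size.

\begin{corollary}[Faces of fixed dimension]\label{cor:fixed}
Fix $k\ge2$, $\beta\ge-1$ and $t\in\R$. If $d\to\infty$ and
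\[
 \log n=\frac d2\log\frac k{k-1}+(t+o(1))\sqrt d,
\]
then $p\to\Phi\bigl(-t\sqrt{2k(k-1)}\,\bigr)$.
\end{corollary}

In the proportional regime, all beta distributions have the Gaussian
exponential rate. The next statement identifies the remaining constant.

\begin{corollary}[Comparison with Gaussian polytopes]\label{cor:proportional}
Suppose $d\to\infty$, $d/n\to\delta\in(0,1)$, $k/d\to\theta\in(0,1)$ and
$d/\alpha\to\gamma$. Define $X,Y>0$ by
\[
 (1-\delta)\varphi(X)=\delta X\Phi(X),\qquad
 (1-\theta)\varphi(Y)=Y\Phi(-Y).
\]
If $P^{\mathrm G}$ is the convex hull of $n$ standard Gaussian points in
$\R^d$, then
\[
 \frac{\E f_{k-1}(P)}{\E f_{k-1}(P^{\mathrm G})}
 \longrightarrow\exp\Bigl(\frac\gamma4\max\{X^2-Y^2,0\}\Bigr).
\]
\end{corollary}

The curve $X=Y$ is the weak neighborliness threshold of~\cite{VS,DT05}.
The sphere and the ball both have $\gamma=1$.

\subsection{The Poisson--Voronoi cell}
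Let $V_D$ be the typical cell of the Poisson--Voronoi tessellation of
$\R^D$. Its expected number of vertices is classical~\cite{SW}:
\[
 \E f_0(V_D)=\frac{2^{D+1}\pi^{(D-1)/2}}{D^2}\,
 \frac{\Gamma((D^2+1)/2)}{\Gamma(D^2/2)}
 \left(\frac{\Gamma(D/2+1)}{\Gamma((D+1)/2)}\right)^D.
\]
The other face numbers come from the limit $n\to\infty$ of the spherical
model.

\begin{theorem}[The Poisson--Voronoi $f$-vector]\label{thm:voronoi}
For $0\le\ell\le D-1$, define $Q$, $y$ and $E_2$ with $\alpha=D-1$,
$m=D+1$ and $k=D+1-\ell$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $D\to\infty$, uniformly in $\ell$,
\[
 \E f_\ell(V_D)\sim\E f_0(V_D)\binom D\ell
 \frac{Q(y)^\ell}{(\cos y)^{D^2+1}\sqrt{E_2}}.
\]
\item For every $D\ge3$, the sequence $\E f_\ell(V_D)/\binom D\ell$,
$0\le\ell\le D-1$, is log-concave. In particular the expected $f$-vector
is log-concave and unimodal.
\item Its maximum is attained at $\ell=(\theta_*+o(1))D$, where
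\[
 \theta_*=\frac{\Phi(-Y_*)}{1+\Phi(-Y_*)}\approx0.281,\qquad
 Y_*\bigl(1+\Phi(-Y_*)\bigr)=\varphi(Y_*).
\]
\end{enumerate}
\end{theorem}

\subsection{Strategy of the proof}
There are three steps.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item\textbf{Positivity.} Up to a power of $\cos y$, the function $Q(y)$
is the Laplace transform in $\sin y$ of the positive half of a difference
of two gamma variables. The internal angle is then the value at zero of a
convolution of log-concave functions.
\item\textbf{A dominant factor.} One factor of this convolution is an
explicit gamma difference. After exponential tilting it carries a fixed
proportion of the variance. Its Fourier transform therefore controls the
whole inversion integral, however many other factors are present.
\item\textbf{Summation.} The logarithm of $\rho$ has derivative
$\sigma^{-2}$ in $m$, and $\sigma^2$ is comparable to
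$\min(m-k,n-m)$. This determines the sum up to and through the critical
window. Beyond the window we use the monotonicity of $p$ in $n$.
\end{enumerate}

\subsection{Earlier work}
Table~\ref{tab:earlier} lists the closest asymptotic results known to us.

\begin{table}[ht]
\caption{Earlier asymptotics for the face numbers treated here.}
\label{tab:earlier}
\small
\begin{tabular}{@{}lllll@{}}
\toprule
Model&Range&Faces&Precision&Source\\
\midrule
beta&$d$ fixed&all&equivalent&\cite{KTZ}\\
sphere&$n-d=o(d^{2/3})$ or $\log n\gg d$&facets&equivalent&\cite{BO}\\
sphere&$n-d\gtrsim d$, $\log n=O(d)$&facets&factor $\mathrm e^{o(d)}$&\cite{BO}\\
Gaussian&$k\asymp d\asymp n$&proportional&factor $\mathrm e^{o(d)}$&\cite{VS,DT05}\\
Voronoi&$D\to\infty$&fixed codimension&factor $\mathrm e^{o(D)}$&\cite{IKM}\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Exact formulas.} We start from the angle decomposition of
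Kabluchko, Th\"ale and Zaporozhets~\cite{KTZ} and from Kabluchko's
integral for internal angles~\cite{Kab}. Both are recalled in
Proposition~\ref{prop:exact}. They extend the Gaussian theory of
Affentranger and Schneider~\cite{AS} and Baryshnikov and
Vitale~\cite{BV}.

\textbf{Gaussian points.} Donoho and Tanner express the internal angles
of a regular simplex through the density of a sum of half-normal
variables and one normal variable, and estimate it by exponential
tilting~\cite{DT05,DT09}. Lemma~\ref{lem:positive} is the counterpart of
their representation for finite $\alpha$. Facets of Gaussian polytopes in
high dimension are studied in~\cite{BLR}. Normal transition profiles for
Gaussian models also arise from the central limit theorem for conic
intrinsic volumes~\cite{GNP}. The shape of \eqref{eq:phat} is familiar
from saddle point approximations to tail probabilities~\cite{LR}.

\textbf{Balls and Voronoi cells.} B\'ar\'any and F\"uredi~\cite{BF}
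proved neighborliness for exponentially many points in a ball. Bonnet,
Kabluchko and Turchi~\cite{BKT} found the threshold for the volume and
the vertex number of beta polytopes. H\"orrmann, Hug, Reitzner and
Th\"ale~\cite{HHRT} obtained bounds and growth rates for the face numbers
of a family of Poisson cells that contains $V_D$. Irlbeck, Kabluchko and
M\"uller~\cite{IKM} describe the shape of $V_D$ and the growth of its
number of faces of fixed codimension.

\subsection{Organization of the paper}
Sections~\ref{sec:positive}--\ref{sec:sum} carry out the three steps
above and prove Theorem~\ref{thm:main}. The two corollaries are proved in
Section~\ref{sec:thresholds}, and Theorem~\ref{thm:voronoi} in
Section~\ref{sec:voronoi}. The letters $C$ and $c_0$ denote positive
absolute constants that may change between occurrences. The constants
implied by $O$ and $\asymp$ are absolute in
Sections~\ref{sec:angles} and~\ref{sec:sum}.

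\section{A positive form of the internal angle}\label{sec:positive}

This section recalls the exact formula and removes the cancellation from
it. No asymptotic estimate is involved.

\begin{proposition}[\cite{KTZ,Kab}]\label{prop:exact}
Let $d\ge3$, $\alpha\ge d-2$ and $1\le k\le d<n$. Then
\begin{equation}\label{eq:exact}
 p=2\sum_{\substack{k\le m\le d\\m\equiv d\ (2)}}v_m,\qquad
 v_m=\binom{n-k}{m-k}I_mJ_m,
\end{equation}
where
\begin{align*}
 I_m&=\kappa_{\alpha m}\int_{-\pi/2}^{\pi/2}
       (\cos\xi)^{\alpha m}F(\xi)^{n-m}\dd\xi,\\
 J_m&=\kappa_{\alpha m+1}\int_\R(\cosh u)^{-\alpha m-2}
   \Bigl(\frac12+i\kappa\int_0^u\cosh^\alpha t\dd t\Bigr)^{m-k}\dd u.
\end{align*}
\end{proposition}

Formula \eqref{eq:exact} is \cite[Theorem~1.2]{KTZ}, divided by
$\binom nk$. There $J_m$ is the expected internal angle, at a face with
$k$ vertices, of a beta simplex with $m$ vertices and parameter
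$(\alpha-m+1)/2$. The integral for $J_m$ is proved in~\cite{Kab} for
$m\ge3$ and $\alpha\ge m-3$. For $m\le2$ it gives the correct values $1$
and $1/2$ by inspection.

Let $g_s$ be the density of $G-G'$, where $G,G'$ are independent standard
gamma variables of shape $s$. Its moment generating function is
$(1-c^2)^{-s}$, so $g_s*g_{s'}=g_{s+s'}$. For $s\ge1$ the density $g_s$ is
even and log-concave, and hence nonincreasing on $[0,\infty)$. Put
\[
 a=\frac{\alpha+1}2,\qquad g^+=g_a\mathbf1_{(0,\infty)},\qquad
 L(c)=\int_0^\infty\mathrm e^{-ct}g_a(t)\dd t,
\]
and abbreviate
\[
 r=m-k,\qquad \lambda=\frac{\alpha k-r}2.
\]

\begin{lemma}[Positive representation]\label{lem:positive}
For $|y|<\pi/2$,
\begin{equation}\label{eq:QL}
 Q(y)=(\cos y)^{\alpha+1}L(\sin y).
\end{equation}
If $\lambda\ge0$, then for every $c\in[0,1)$,
\begin{equation}\label{eq:Jline}
 J_m=\kappa_{\alpha m+1}\int_\R
 \frac{L(c+iu)^r}{(1-(c+iu)^2)^{\lambda+3/2}}\dd u
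 =2\pi\kappa_{\alpha m+1}\bigl((g^+)^{*r}*g_{\lambda+3/2}\bigr)(0).
\end{equation}
\end{lemma}

\begin{proof}
Take $G,G'$ of shape $a$ and $|c|<1$. Absorbing the exponential into the
two gamma densities gives
\[
 L(c)=(1-c^2)^{-a}\,\mathbb P\Bigl\{\frac G{1+c}>\frac{G'}{1-c}\Bigr\}
 =(1-c^2)^{-a}\,\mathbb P\Bigl\{\frac{G-G'}{G+G'}>c\Bigr\}.
\]
The last quotient has density proportional to $(1-t^2)^{a-1}$ on
$(-1,1)$. The substitution $c=\sin y$ proves \eqref{eq:QL}.

By analytic continuation, the bracket in the integral for $J_m$ equals
\[
 Q(-iu)=(\cosh u)^{\alpha+1}L(-i\sinh u).
\]
Substitute $w=-\sinh u$ and use
$(\alpha+1)r-\alpha m-3=-2\lambda-3$. This gives the first equality in
\eqref{eq:Jline} at $c=0$. The integrand is analytic for
$0\le\operatorname{Re}(c+iu)<1$ and is $O(|u|^{-3})$ at infinity, so the
line can be moved. The second equality is Fourier inversion at $c=0$.
\end{proof}

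\section{The two angles in high dimension}\label{sec:angles}

We now estimate $J_m$ and $I_m$. The summation will need an equivalent
for large $m$, an upper bound for every $m$, and control of the saddle
points for real $m$ slightly beyond $d$. We therefore assume $d\ge8$, so
that $\alpha\ge6$, and let $m$ range over
\[
 \mathcal R=\bigl[k,\ \min\{n-1,\ 2\alpha,\ k+2\alpha k/3\}\bigr].
\]
This interval contains $[k,d]$ by \eqref{eq:admissible}. On it,
\begin{equation}\label{eq:lambda}
 \alpha k/6\le\lambda\le\alpha k/2,\qquad r\le4\lambda,\qquad
 \lambda\ge\max(1,m/12).
\end{equation}
The definitions \eqref{eq:saddles}, \eqref{eq:E} and \eqref{eq:rho} are
extended to $\mathcal R$.

\subsection{The internal angle}
By \eqref{eq:QL}, with $c=\sin y$,
\begin{equation}\label{eq:K}
 K(c):=r\log L(c)-\lambda\log(1-c^2)=r\log Q(y)-\alpha m\log\cos y.
\end{equation}
This function is strictly convex in $c$, satisfies $K'(0)\le0$, and tends
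to infinity as $c\to1$. It has a unique critical point in $[0,1)$, and
this is the solution of the second equation in \eqref{eq:saddles}. From
now on $c=\sin y$ denotes that point. Let $\eta$ have density
$\mathrm e^{-ct}g^+(t)/L(c)$, and put $\mu=\E\eta$ and $V=K''(c)$.

\begin{lemma}[The internal saddle]\label{lem:internal}
For $m\in\mathcal R$,
\begin{gather}
 \tan^2y\le2,\qquad r\mu^2\le6\lambda,\qquad \mu^2\le C\lambda/m,
 \label{eq:mu}\\
 V\asymp\lambda,\qquad V\cos^2y=\alpha mE_2,\qquad E_2\asymp k/m.
 \label{eq:V}
\end{gather}
The derivatives of $\log E_2$ and $\log\cos y$ in $m$ are $O(1/m)$.
\end{lemma}

\begin{proof}
The density of $\eta$ is an exponential density of rate $c$ times a
nonincreasing function, so $c\mu\le1$. The mean decreases with the tilt,
so $\mu\le\E|G-G'|\le\sqrt{\alpha+1}$. Since $\eta$ is nonnegative with a
log-concave density, $\E\eta^j\le j!\,\mu^j$ for integers $j\ge1$;
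see~\cite{BMP}. The equation $K'(c)=0$ reads
\begin{equation}\label{eq:balance}
 r\mu=\frac{2\lambda c}{1-c^2}.
\end{equation}
Multiplying by $c$ gives $\tan^2y\le r/(2\lambda)\le2$, that is,
$c^2\le2/3$. Multiplying by $\mu$ gives $r\mu^2\le6\lambda$. This proves
the last bound in \eqref{eq:mu} when $r\ge m/2$. Otherwise $k\ge m/2$,
and we use $\mu^2\le\alpha+1$.

Next,
\begin{equation}\label{eq:variance}
 V=r\operatorname{Var}\eta+\lambda\bigl((1-c)^{-2}+(1+c)^{-2}\bigr),
\end{equation}
so $2\lambda\le V\le C\lambda$. The function $\chi=F'/Q$ satisfies
$\chi'=\chi(\chi-\alpha\tan y)$. At the critical point, the second
$y$-derivative of \eqref{eq:K} is therefore
\[
 V\cos^2y=\alpha m\bigl(1+(1+\alpha)\tan^2y-\chi(y)\tan y\bigr)
 =\alpha mE_2.
\]
This proves \eqref{eq:V}.

Differentiating $K'(c)=0$ in $m$ gives
\[
 \frac{\mathrm dc}{\mathrm dm}=\frac{\mu+c/(1-c^2)}V
 =O\Bigl(\frac{\mu+1}\lambda\Bigr).
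\]
Also $K'''(c)=O(r\mu^3+\lambda)=O(\lambda(\mu+1))$, and the derivative of
\eqref{eq:variance} in $m$ at fixed $c$ is $O(\mu^2+1)$. Hence
$\mathrm dV/\mathrm dm=O(\mu^2+1)=O(\lambda/m)$. Finally, $c\mu\le1$
gives $c\,\mathrm dc/\mathrm dm=O(1/\lambda)=O(1/m)$. The last assertion
follows from \eqref{eq:V}.
\end{proof}

\begin{proposition}[Internal angles]\label{prop:J}
For integers $m\in[k,d]$ put
\[
 \widehat J_m=Q(y)^{m-k}(\cos y)^{-\alpha m-2}E_2^{-1/2}.
\]
Then $J_m\le C\widehat J_m$, and $J_m\sim\widehat J_m$ as $m\to\infty$,
uniformly in the other parameters.
\end{proposition}

\begin{proof}
Use the line through the saddle in \eqref{eq:Jline}, and put
$u=w/\sqrt V$. Then
\[
 J_m=\frac{\kappa_{\alpha m+1}\mathrm e^{K(c)}}{\sqrt V\cos^3y}
 \int_\R h(w)\dd w,\qquad
 h(w)=\Bigl(\frac{L(c+iu)}{L(c)}\Bigr)^r
 \Bigl(\frac{1-c^2}{1-(c+iu)^2}\Bigr)^{\lambda+3/2}.
\]
Positivity gives $|L(c+iu)|\le L(c)$. Each of the two factors of
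$1-(c+iu)^2$ has modulus at least $(1+u^2/4)^{1/2}$ times its value at
$u=0$. Since $\lambda\ge1$ and $V\asymp\lambda$,
\[
 |h(w)|\le\Bigl(1+\frac{w^2}{4V}\Bigr)^{-\lambda}\le\frac1{1+c_0w^2}.
\]

Now fix $w$ and let $m\to\infty$. By \eqref{eq:mu},
$\mu|u|=O(|w|/\sqrt m)$, so we may expand the logarithm of the
characteristic function of $\eta$ to third order. The linear terms cancel
because $K'(c)=0$, apart from a term $O(|u|)$ due to the exponent $3/2$.
Thus
\[
 \log h(w)=-\frac{w^2}2+O\bigl(|u|+(r\mu^3+\lambda)|u|^3\bigr)
 =-\frac{w^2}2+O\Bigl(\frac{|w|+|w|^3}{\sqrt m}\Bigr).
\]
Dominated convergence gives $\int h\to\sqrt{2\pi}$. Both assertions now
follow from \eqref{eq:K}, \eqref{eq:V} and the estimate for
$\kappa_{\alpha m+1}$.
\end{proof}

\subsection{The external angle}
The function
\[
 H(\xi)=(n-m)\log F(\xi)+\alpha m\log\cos\xi
\]
is strictly concave, because $F$ is the integral of a log-concave
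density. It satisfies $H'(0)>0$ and tends to $-\infty$ at $\pi/2$. Its
maximum point is the unique solution $x$ of the first equation in
\eqref{eq:saddles}. Put $\psi=F'/F$. Then
$\psi'=-\psi(\psi+\alpha\tan\xi)$ and
\begin{equation}\label{eq:H2}
 -H''(\xi)=(n-m)\psi(\psi+\alpha\tan\xi)+\alpha m\sec^2\xi.
\end{equation}
At the saddle this equals $\alpha mE_1$. Since
$\psi(x)\le\psi(0)=2\kappa\le C\sqrt\alpha$,
\begin{equation}\label{eq:E1}
 E_1=1+(1+\alpha)\tan^2x+\psi(x)\tan x\asymp1+\alpha\tan^2x.
\end{equation}

\begin{proposition}[External angles]\label{prop:I}
For integers $m\in[k,d]$ put
\[
 \widehat I_m=F(x)^{n-m}(\cos x)^{\alpha m}E_1^{-1/2}.
\]
Then $I_m\le C\widehat I_m$, and $I_m\sim\widehat I_m$ as $m\to\infty$,
uniformly in the other parameters.
\end{proposition}

\begin{proof}
Put $b^2=\alpha+\alpha^2\tan^2x$. Then
$-H''(x)\asymp mb^2$ and $\alpha\sec^2x\le b^2$. Let
$|\xi-x|\le\varepsilon/b$, where $\varepsilon$ is below a small absolute
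constant. We have
\[
 \frac{\cos\xi}{\cos x}=1+O(\varepsilon/\alpha),\qquad
 \alpha|\tan\xi-\tan x|\le C\varepsilon b.
\]
Moreover $\xi\ge-\varepsilon/\sqrt\alpha$, so $F(\xi)\ge1/4$ and
$\psi(\xi)\le Cb$. Thus $|\psi'/\psi|\le Cb$ on this interval, and
$\psi(\xi)=\psi(x)(1+O(\varepsilon))$. Insert these estimates in
\eqref{eq:H2} and use $(n-m)\psi(x)=\alpha m\tan x\le mb$. The result is
$H''(\xi)=H''(x)(1+O(\varepsilon))$.

With $\xi=x+w/\sqrt{\alpha mE_1}$, it follows that
\[
 H(\xi)-H(x)=-\frac{w^2}2\Bigl(1+O\Bigl(\frac{|w|}{\sqrt m}\Bigr)\Bigr)
 \qquad(|w|\le c_0\sqrt m).
\]
Concavity then gives $H(\xi)-H(x)\le C-c_0|w|$ on the whole interval of
integration. This proves the upper bound, and dominated convergence
proves the equivalent.
\end{proof}

Multiplying the two estimates, we obtain
\begin{equation}\label{eq:terms}
 v_m\le C\widehat v_m\quad(k\le m\le d),\qquad
 v_m\sim\widehat v_m\quad\text{uniformly as }m\to\infty.
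\end{equation}

\section{Summation of the exact formula}\label{sec:sum}

This section proves Theorem~\ref{thm:main}. We first describe how
$\widehat v_m$ depends on $m$, and then evaluate \eqref{eq:exact} below,
inside and beyond the critical window.

\subsection{Dependence on the index}
Put $N=n-k$, and factor $\widehat v_m=B(m)A(m)\mathrm e^{W(m)}$, where
\begin{align*}
 B(m)&=\binom N{m-k}\Bigl(\frac{m-k}N\Bigr)^{m-k}
       \Bigl(\frac{n-m}N\Bigr)^{n-m},\qquad
 A(m)=\frac{\sec^2y}{\sqrt{E_1E_2}},\\
 W(m)&=(n-m)\log\frac{NF(x)}{n-m}+(m-k)\log\frac{NQ(y)}{m-k}
       +\alpha m\log\frac{\cos x}{\cos y}.
\end{align*}
The functions $A$ and $W$ are continuous on $\mathcal R$. By Stirling's
formula,
\begin{equation}\label{eq:B}
 B(m)^2\asymp\frac N{(m-k+1)(n-m)},\qquad
 B(m)^2\sim\frac N{2\pi(m-k)(n-m)},
\end{equation}
where the equivalent holds when $\tau(m):=\min(m-k,n-m)\to\infty$.

\begin{lemma}[Variation in $m$]\label{lem:variation}
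For $m\in\mathcal R$ with $m>k$, the following hold. Primes denote
derivatives in $m$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $W'=-\log\rho$ and $(\log\rho)'=\sigma^{-2}$.
\item $\sigma^2\asymp\tau(m)$, and $(\log A)'$ and $(\log\sigma)'$ are
$O(1/\tau(m))$.
\item If $\rho(m)=1$, then $W(m)=0$ and $A^2\sigma^2=(m-k)(n-m)/N$.
\end{enumerate}
In addition, $A(m)\le CA(d)$ for $k\le m\le d$.
\end{lemma}

\begin{proof}
The expression for $W$ is stationary in $x$ and in $y$. Hence, by
\eqref{eq:saddles},
\[
 W'=\log\frac{(n-m)Q(y)\cos^\alpha x}{(m-k)F(x)\cos^\alpha y}
 =\log\frac{\tan x}{\tan y}.
\]
The logarithmic derivatives of $\psi(x)/\tan x$ in $x$ and of
$\chi(y)/\tan y$ in $y$ are $-E_1/\tan x$ and $-E_2/\tan y$.
Differentiating \eqref{eq:saddles} therefore gives
\begin{equation}\label{eq:motion}
 (\log\tan x)'=-\frac{n\sec^2x}{m(n-m)E_1},\qquad
 (\log\tan y)'=\frac{k\sec^2y}{m(m-k)E_2}.
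\end{equation}
This proves (i).

The second expression in \eqref{eq:motion} is comparable to $1/(m-k)$ by
Lemma~\ref{lem:internal}. The first has modulus at most $1/m+1/(n-m)$,
because $E_1\ge\sec^2x$. If $n-m\le m$, then
$\tan x\le2\kappa/\alpha$ and $E_1\le C$, so its modulus is also at least
$c_0/(n-m)$. If $n-m>m$, then $\tau(m)=m-k$. Hence
$\sigma^2\asymp\tau(m)$. By \eqref{eq:E} and \eqref{eq:motion}, the
logarithmic derivatives of $E_1$ and $\sec x$ are $O(1/\tau(m))$.
Together with Lemma~\ref{lem:internal}, this proves (ii).

If $x=y$, then \eqref{eq:saddles} gives $F(x)=(n-m)/N$ and
$Q(x)=(m-k)/N$, so $W=0$. In that case the terms containing $\alpha$
cancel in
\[
 \frac{nE_2}{n-m}+\frac{kE_1}{m-k}=\frac{mN\sec^2x}{(m-k)(n-m)}.
\]
Substitution in \eqref{eq:rho} proves (iii).

Finally, $x$ decreases with $m$. The last assertion follows from
\eqref{eq:E1}, $E_2\asymp k/m$ and $\tan^2y\le2$.
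\end{proof}

For the rest of this section put $q=d-k$. Unless another argument is
shown, $\rho,\sigma,z,\tau$ are evaluated at $m=d$. By
\eqref{eq:terms}, \eqref{eq:B} and Lemma~\ref{lem:variation},
\begin{equation}\label{eq:tail}
 v_{d-s}\le C\widehat v_d\sqrt{\frac{q+1}{q+1-s}}\,
 \exp\int_{d-s}^d\log\rho(t)\dd t\qquad(0\le s\le q).
\end{equation}

We also need two bounds that separate the edges of the parameter range.

\begin{lemma}[Bounds for the saddle ratio]\label{lem:ratio}
For $q\ge1$,
\[
 \frac q{n-d}\le\rho\le\frac{Cqd}{k\min(d,n-d)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:saddles}, $\rho=q\chi(y)/((n-d)\psi(x))$. Log-concavity
gives $\chi(y)\ge2\kappa\ge\psi(x)$, which is the lower bound.

Equation \eqref{eq:balance} gives
$\tan y\le q\mu/(2\lambda)\le Cq/(k\sqrt\alpha)$. If
$\tan x\le\alpha^{-1/2}$, then
$\psi(x)\ge\kappa\cos^\alpha x\ge\kappa\mathrm e^{-1/2}$, and
\eqref{eq:saddles} gives $\tan x\ge c_0(n-d)/(d\sqrt\alpha)$. In all cases
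$\tan x\ge c_0\min(d,n-d)/(d\sqrt\alpha)$. This proves the upper bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It suffices to prove that $p\sim\widehat p$ along a subsequence of any
admissible sequence with $d\to\infty$ and $N\to\infty$. For $k=d$ this is
\eqref{eq:terms}. We assume $q\ge1$, so that $\sigma\ge c_0$, and pass to
a subsequence in one of three cases.

\emph{Case 1: $\rho\to0$.}
Since $\rho(t)$ increases with $t$, \eqref{eq:tail} gives
$v_{d-s}\le C\widehat v_d\sqrt{1+s}\,\rho^s$. Hence
$p\sim2\widehat v_d$. Here $z\to-\infty$ and
$\Phi(z)/\varphi(z)\sim1/|z|$, so also $\widehat p\sim2\widehat v_d$.

\emph{Case 2: $\rho$ is bounded away from zero and $z\le Z$ for a
constant $Z\ge0$.}
By Lemma~\ref{lem:ratio}, bounded $q$ would force $\rho\to0$, and bounded
$n-d$ would force $z\to\infty$. Hence $\tau\to\infty$ and
$\sigma\to\infty$, with $\sigma=o(\tau)$.

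Fix $T$. For large $d$ the interval $|m-d|\le T\sigma$ lies in
$\mathcal R$. On it, Lemma~\ref{lem:variation} shows that
$A(m)\sim A(d)$ and $\sigma(m)\sim\sigma$. Together with \eqref{eq:terms}
and \eqref{eq:B}, this gives
\begin{equation}\label{eq:local}
 v_{d-s}\sim\widehat v_d\,\rho^s\mathrm e^{-s^2/(2\sigma^2)}
 \qquad\text{uniformly for }0\le s\le T\sigma.
\end{equation}

For larger $s$, note that $\tau(t)\le2\tau$ on $[d-\tau,d]$. Thus
$(\log\rho)'\ge c_0/\tau$ there, and $(\log\rho)'>0$ everywhere. The
square root in \eqref{eq:tail} is at most $\sqrt2$ if $s\le q/2$.
Otherwise it is at most $\sqrt{1+s}$ with $s\ge\tau/2$, and can be
absorbed in the exponential. We obtain
\[
 v_{d-s}\le C\widehat v_d\,\rho^s\exp\{-c_0\min(s^2/\tau,s)\}.
\]
Put
\[
 S=\sum_{s\ge0,\ s\text{ even}}\rho^s\mathrm e^{-s^2/(2\sigma^2)}.
\]
We have $\rho^\sigma\le\mathrm e^Z$. Comparison with the first block
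$0\le s\le\sigma$ shows that the even $s$ in $[j\sigma,(j+1)\sigma)$
contribute to $p$ at most
\[
 C\widehat v_dS\exp\{Z(j+1)-c_0\min(j^2,j\sigma)\}.
\]
For large $\sigma$, the sum of these exponentials over $j\ge T$ is
uniformly small when $T$ is large. The tail of $S$ is bounded in the same
way. Hence \eqref{eq:local} gives
\begin{equation}\label{eq:pS}
 p\sim2\widehat v_dS.
\end{equation}

Pass to a subsequence on which $\rho$ converges. Its limit is at most one.
If the limit is less than one, then $S\sim1/(1-\rho^2)$ and
$z\to-\infty$. If the limit is one, consecutive terms of $S$ in
$s\le T\sigma$ have ratio tending to one, and
\begin{equation}\label{eq:S}
 S\sim\frac12\int_0^\infty\rho^s\mathrm e^{-s^2/(2\sigma^2)}\dd s
 =\frac{\sigma\Phi(z)}{2\varphi(z)}.
\end{equation}
In both cases \eqref{eq:pS} gives $p\sim\widehat p$ when $\rho<1$.

Suppose now that $z$ is bounded, of either sign. Since
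$(\log\rho)'\sim\sigma^{-2}$ on $|m-d|\le T\sigma$, there is
$m_*=d-(z+o(1))\sigma$ with $\rho(m_*)=1$. By
Lemma~\ref{lem:variation}(iii) and \eqref{eq:B},
\[
 B(d)A(d)\sigma\to(2\pi)^{-1/2},\qquad
 W(d)=-\int_{m_*}^d\log\rho(t)\dd t=-\frac{z^2}2+o(1).
\]
Thus $\widehat v_d\sigma\sim\varphi(z)$, and
\eqref{eq:pS}--\eqref{eq:S} give $p\sim\Phi(z)$. This proves
assertion~(i) and completes Case~2.

\emph{Case 3: $z\to+\infty$.}
We must show that $p\to1$. Lemma~\ref{lem:ratio} gives $q\to\infty$. Fix
$Z>0$ and increase the sample size, keeping $d,k,\alpha$ fixed. Then $y$
does not change and $x$ tends to $\pi/2$. There is therefore a first
integer $n'>n$ with $z(n')\le Z$. By the lower bound in
Lemma~\ref{lem:ratio}, $n'-d\to\infty$.

The first equation in \eqref{eq:saddles} gives
\[
 \frac{\partial}{\partial n}\log\tan x=\frac{\sec^2x}{(n-d)E_1}
 \le\frac1{n-d}.
\]
Consequently $\log\rho$ and $\log\sigma$ change by $O(1/(n'-d))$ between
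$n'-1$ and $n'$. Since $\sigma(n')^2=O(n'-d)$ and $z(n'-1)>Z$, it follows
that $z(n')\to Z$. Assertion~(i) gives $p(n')\to\Phi(Z)$.

If $X_1,\ldots,X_k$ span a face of the hull of $n'$ points, they also span
a face of the hull of the first $n$. Hence $\liminf p(n)\ge\Phi(Z)$. Let
$Z\to\infty$.

\emph{Bounded $N$.}
Here \eqref{eq:exact} has boundedly many terms, each with $m\sim d$. The
estimates in the proof of Lemma~\ref{lem:ratio} and
$\psi(x)\le2\kappa$ show that $\tan x$ and $\tan y$ are
$O(1/(d\sqrt\alpha))$, with a constant depending on the bound for $N$.
Thus $F(x)$ and $Q(y)$ tend to $1/2$, while $E_1$, $E_2$ and the
trigonometric factors in \eqref{eq:vhat} tend to one. By
\eqref{eq:terms}, $v_m=\binom N{m-k}2^{-N}+o(1)$. Pascal's rule gives
assertion~(ii).

\emph{Gaussian points.}
Fix $n,d,k$ and let $\alpha\to\infty$. The vectors $\sqrt\alpha X_i$
converge in total variation to standard Gaussian vectors, so $p$ converges
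to its Gaussian value. The rescaled saddle points also converge, and so
do $\widehat v_d$, $\rho$ and $\sigma$. By assertion~(i), the two
expressions for $\widehat p$ agree asymptotically at $\rho=1$. The uniform
statements therefore pass to the limit. \qed

\section{The two threshold regimes}\label{sec:thresholds}

Both corollaries follow by expanding the saddle points at $m=d$. Implied
constants may now depend on the fixed parameters in their statements.

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Here $\alpha=d+O(1)$, $r=d+O(1)$ and $2\lambda=(k-1)d+O(1)$. Fourier
inversion gives $g_a(s)/g_a(0)=\E\cos(sU)$, where $U$ has density
proportional to $(1+u^2)^{-a}$ and variance $1/(\alpha-2)$. Hence
\[
 1-\frac{s^2}{2(\alpha-2)}\le\frac{g_a(s)}{g_a(0)}\le1.
\]
For tilts $c$ in a compact subset of $(0,1)$, the tilted mean and variance
are therefore $c^{-1}+O(1/d)$ and $c^{-2}+O(1/d)$. In particular,
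\[
 \frac{K'(c)}d=-\frac1c+\frac{(k-1)c}{1-c^2}+O(1/d).
\]
Convexity gives $\sin^2y=1/k+O(1/d)$. By \eqref{eq:variance} and
\eqref{eq:V},
\[
 V\sim\frac{2k^2d}{k-1},\qquad E_2\sim\frac{2k}d.
\]

The first equation in \eqref{eq:saddles} reads
$\log n+\alpha\log\cos x=\log\tan x+O(\log d)$. It confines $x$ to a
compact subset of $(0,\pi/2)$, and then gives
$\log\cos x=\log\cos y-(t+o(1))/\sqrt d$. The derivative of $\log\tan$
with respect to $\log\cos$ is $-1/\sin^2$. Thus
\[
 \log\rho=-\frac{kt+o(1)}{\sqrt d},\qquad
 \sigma^2\sim\frac{2(k-1)d}k,
\]
because the first term of $\sigma^{-2}$ in \eqref{eq:rho} is $O(d^{-2})$.
Therefore $z\to-t\sqrt{2k(k-1)}$, and Theorem~\ref{thm:main}(i) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proportional}]
Locally uniformly in $u$, together with derivatives,
\begin{align*}
 \alpha\log\cos(u/\sqrt\alpha)
   &=-\frac{u^2}2-\frac{u^4}{12\alpha}+O(\alpha^{-2}),\\
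 F(u/\sqrt\alpha)
   &=\Phi(u)+\frac{(u^3+3u)\varphi(u)}{12\alpha}+O(\alpha^{-2}).
\end{align*}
Let $X_d,Y_d$ be the Gaussian saddle points for the same $n,d,k$. They
converge to $X,Y$ and are nondegenerate. So $\sqrt\alpha\,x$ and
$\sqrt\alpha\,y$ differ from them by $O(1/\alpha)$. It follows that
$E_1,E_2,\rho,\sigma$ differ from their Gaussian values by factors
$1+O(1/\alpha)$. Since $\sigma\asymp\sqrt d$, the two values of $z$ differ
by $o(1)$.

By stationarity, the maximum of $H$ changes by
\[
 \frac{(n-d)(X_d^3+3X_d)\varphi(X_d)}{12\alpha\Phi(X_d)}
 -\frac{dX_d^4}{12\alpha}+o(1)=\frac{dX_d^2}{4\alpha}+o(1).
\]
Here we used $(n-d)\varphi(X_d)=dX_d\Phi(X_d)$. In the same way, the
minimum of $K$ changes by $-dY_d^2/(4\alpha)+o(1)$. The ratio of the two
values of $\widehat v_d$ thus tends to $\exp(\gamma(X^2-Y^2)/4)$.

The function $\log(\Phi/\varphi)$ has bounded derivative on
$(-\infty,0]$. Hence the ratio of the two values of $\widehat p$ has this
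same limit when both have $\rho<1$, in which case $X\ge Y$. It tends to
one when both have $\rho\ge1$, in which case $X\le Y$. In the remaining
case both values of $z$ tend to zero, $X=Y$, and
Theorem~\ref{thm:main}(i) gives the limit one.
\end{proof}

\section{Face numbers of the Poisson--Voronoi cell}\label{sec:voronoi}

This section proves Theorem~\ref{thm:voronoi}. The equivalent comes from
Proposition~\ref{prop:J}. Log-concavity comes from the convolution in
\eqref{eq:Jline} and needs no asymptotics.

Let $\gamma_j$ be the intensity of $j$-simplices in the unit-intensity
Poisson--Delaunay mosaic of $\R^D$. A Voronoi face of dimension $D-j$ lies
in $j+1$ cells, so $\E f_{D-j}(V_D)=(j+1)\gamma_j$;
see~\cite[Section~10.2]{SW}. Edelsbrunner and Nikitenko~\cite{EN} prove
that the hull of $n$ uniform points on the sphere of $\R^{D+1}$ has
$(\gamma_j+o(1))n$ faces of dimension $j$ in expectation, as
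$n\to\infty$.

Take $d=D+1$ and $\alpha=D-1$ in \eqref{eq:exact}. Near $\pi/2$ the
function $Q(\xi)$ is comparable to $(\pi/2-\xi)^{\alpha+1}$. For fixed
$d$, the product $\binom nmI_m$ therefore has order
$n^{(m-1)/(\alpha+1)}$, and the term $m=d$ dominates. Comparison with the
facets gives $\gamma_{k-1}/\gamma_D=\binom dkJ_d$. Write $J^{(\ell)}$ for
$J_d$ at $k=d-\ell$. Then
\begin{equation}\label{eq:voronoi}
 \frac{\E f_\ell(V_D)}{\E f_0(V_D)}=\binom D\ell J^{(\ell)}
 \qquad(0\le\ell\le D-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:voronoi}]
Since $k\ge2$, assertion~(i) follows from \eqref{eq:voronoi} and
Proposition~\ref{prop:J}.

For (ii), Lemma~\ref{lem:positive} gives
\[
 J^{(\ell)}=2\pi\kappa_{\alpha d+1}
 \bigl((g^+)^{*\ell}*g_{s_\ell}\bigr)(0),\qquad
 s_\ell=\frac{\alpha d+3}2-\ell a.
\]
Here $a=D/2\ge1$ and $s_\ell\ge(D+2)/2$, so all the factors are
log-concave. The argument that follows is a special case of the negative
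dependence of log-concave variables conditioned on their sum~\cite{JP}.

Fix $1\le\ell\le D-2$, and put $h=(g^+)^{*(\ell-1)}*g_{s_{\ell+1}}$. This
function is log-concave. Let $g^-=g_a-g^+$, and write
\[
 [\pm\pm]=\iint g^\pm(s)g^\pm(t)h(-s-t)\dd s\dd t,
\]
with the two signs chosen independently. Up to a common positive factor,
\[
 J^{(\ell+1)}=[++],\qquad J^{(\ell)}=[++]+[+-],\qquad
 J^{(\ell-1)}=[++]+2[+-]+[--].
\]
For $s>0>s'$ and $t>0>t'$, log-concavity gives
\[
 h(-s-t)h(-s'-t')\le h(-s-t')h(-s'-t).
\]
Integration yields $[++][--]\le[+-]^2$. This is equivalent to
$J^{(\ell+1)}J^{(\ell-1)}\le(J^{(\ell)})^2$, and proves (ii).

For (iii), let $\ell/D\to\theta\in(0,1)$. Then $\sqrt\alpha\,y$ converges
to the minimum point of $\theta\log\Phi(-Y)+Y^2/2$, and (i) gives
\[
 \frac1D\log\frac{\E f_\ell(V_D)}{\E f_0(V_D)}\longrightarrow
 -\theta\log\theta-(1-\theta)\log(1-\theta)
 +\min_Y\Bigl(\theta\log\Phi(-Y)+\frac{Y^2}2\Bigr).
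\]
The limit is strictly concave in $\theta$. Its derivative vanishes when
\[
 \theta=(1-\theta)\Phi(-Y),\qquad \theta\varphi(Y)=Y\Phi(-Y).
\]
These equations give $Y=Y_*$ and $\theta=\theta_*$. By the unimodality in
(ii), every maximizing index is $(\theta_*+o(1))D$.
\end{proof}

\section{Perspectives and open problems}

Theorem~\ref{thm:main} determines the expected face numbers to first
order, but three related questions are not answered by the proof.

\textbf{1. Missing faces.} When $z\to+\infty$ we show only that $p\to1$.
An equivalent for $1-p$ would give the expected number of $k$-sets that do
not span a face, and hence a criterion for neighborliness. The natural
route is through the terms $v_m$ with $m>d$. For $m>k+\alpha k$ the
parameter $\lambda$ is negative, and Lemma~\ref{lem:positive} no longer
applies.

\textbf{2. Vertices in the ball.} For $k=1$ and bounded $\beta$, the gamma
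factor in \eqref{eq:Jline} has bounded shape at $m=d$. The normal
approximation of Proposition~\ref{prop:J} is then unavailable. A uniform
equivalent in this case would refine the threshold of~\cite{BKT}.

\textbf{3. Log-concavity at finite sample size.} The proof of
Theorem~\ref{thm:voronoi}(ii) concerns one value of $m$ at a time. We do
not know whether $\E f_{k-1}(P)$, which is a sum over $m$, is log-concave
in $k$ for every $n$ and $d$.

\begin{thebibliography}{99}
\bibitem{AS} F.~Affentranger and R.~Schneider, \emph{Random projections of regular simplices}, Discrete Comput. Geom. \textbf{7} (1992), 219--226.
\bibitem{BF} I.~B\'ar\'any and Z.~F\"uredi, \emph{On the shape of the convex hull of random points}, Probab. Theory Related Fields \textbf{77} (1988), 231--240.
\bibitem{BMP} R.~E. Barlow, A.~W. Marshall, and F.~Proschan, \emph{Properties of probability distributions with monotone hazard rate}, Ann. Math. Statist. \textbf{34} (1963), 375--389.
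\bibitem{BV} Y.~M. Baryshnikov and R.~A. Vitale, \emph{Regular simplices and Gaussian samples}, Discrete Comput. Geom. \textbf{11} (1994), 141--147.
\bibitem{BKT} G.~Bonnet, Z.~Kabluchko, and N.~Turchi, \emph{Phase transition for the volume of high-dimensional random polytopes}, Random Structures Algorithms \textbf{58} (2021), 648--663.
\bibitem{BO} G.~Bonnet and E.~O'Reilly, \emph{Facets of spherical random polytopes}, Math. Nachr. \textbf{295} (2022), 1901--1933; arXiv:1908.04033.
\bibitem{BLR} K.~J. B\"or\"oczky, G.~Lugosi, and M.~Reitzner, \emph{Facets of high-dimensional Gaussian polytopes}, J. Geom. Anal. \textbf{34} (2024).
\bibitem{BMT} C.~Buchta, J.~M\"uller, and R.~F. Tichy, \emph{Stochastical approximation of convex bodies}, Math. Ann. \textbf{271} (1985), 225--235.
\bibitem{DT05} D.~L. Donoho and J.~Tanner, \emph{Neighborliness of randomly projected simplices in high dimensions}, Proc. Natl. Acad. Sci. USA \textbf{102} (2005), 9452--9457.
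\bibitem{DT09} D.~L. Donoho and J.~Tanner, \emph{Counting faces of randomly projected polytopes when the projection radically lowers dimension}, J. Amer. Math. Soc. \textbf{22} (2009), 1--53.
\bibitem{EN} H.~Edelsbrunner and A.~Nikitenko, \emph{Random inscribed polytopes have similar radius functions as Poisson--Delaunay mosaics}, Ann. Appl. Probab. \textbf{28} (2018), 3215--3238.
\bibitem{GNP} L.~Goldstein, I.~Nourdin, and G.~Peccati, \emph{Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula}, Ann. Appl. Probab. \textbf{27} (2017), 1--47.
\bibitem{HHRT} J.~H\"orrmann, D.~Hug, M.~Reitzner, and C.~Th\"ale, \emph{Poisson polyhedra in high dimensions}, Adv. Math. \textbf{281} (2015), 1--39.
\bibitem{IKM} M.~Irlbeck, Z.~Kabluchko, and T.~M\"uller, \emph{On the shape of the typical Poisson--Voronoi cell in high dimensions}, preprint (2025).
\bibitem{JP} K.~Joag-Dev and F.~Proschan, \emph{Negative association of random variables with applications}, Ann. Statist. \textbf{11} (1983), 286--295.
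\bibitem{Kab} Z.~Kabluchko, \emph{Angles of random simplices and face numbers of random polytopes}, Adv. Math. \textbf{380} (2021), article 107612.
\bibitem{KTZ} Z.~Kabluchko, C.~Th\"ale, and D.~Zaporozhets, \emph{Beta polytopes and Poisson polyhedra: $f$-vectors and angles}, Adv. Math. \textbf{374} (2020), article 107333.
\bibitem{LR} R.~Lugannani and S.~Rice, \emph{Saddle point approximation for the distribution of the sum of independent random variables}, Adv. in Appl. Probab. \textbf{12} (1980), 475--490.
\bibitem{Reitzner} M.~Reitzner, \emph{The combinatorial structure of random polytopes}, Adv. Math. \textbf{191} (2005), 178--208.
\bibitem{SW} R.~Schneider and W.~Weil, \emph{Stochastic and Integral Geometry}, Springer, Berlin, 2008.
\bibitem{VS} A.~M. Vershik and P.~V. Sporyshev, \emph{Asymptotic behavior of the number of faces of random polyhedra and the neighborliness problem}, Selecta Math. Soviet. \textbf{11} (1992), 181--201.
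\end{thebibliography}
\end{document}
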